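\documentclass[aps,pre,onecolumn,a4paper,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Stations, long lines and random bipartite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard formulae for random bipartite graphs break down for networks, such
as subways, in which many stations share a few long lines. Replacements are
derived here, with error bounds, for the uniformly random network with prescribed
degrees on both sides. If none of the $N$ stations lies on more than $J$ lines,
the clustering coefficient is predicted with mean absolute error
$O((J^5\log N/N)^{1/4})$, uniformly in the number and lengths of the lines. When
the lines are long, the transitivity and the degree and local clustering of every
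station are also obtained. When each line has many single-line stations, so is
the distribution of distances. The excess clustering reported for the Boston and
Vienna subways is re-examined.
\end{abstract}

\maketitle

\section{Introduction}

A small-world network combines short paths with high clustering \cite{WS}. Many
examples are projections of bipartite graphs. In a railway, for instance, two
stations may be called linked when some line serves both \cite{Sen,Ferber}. Each
line is then a clique, and a fair null model has to contain these cliques too.
Newman, Strogatz and Watts \cite{NSW} supplied such a model, the random bipartite
graph with given degrees, together with generating function formulae for its
properties.

Seaton and Hackett \cite{SH} tested these formulae on the subways of Boston and
Vienna. The mean degree was predicted fairly well. The observed clustering was
$1.93$ and $1.18$ times the prediction, although, as they noted, the two
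quantities have different definitions. The predicted numbers of second neighbors
were $767$ and $97$, in networks of $124$ and $76$ stations. They suspected the
small ratio of lines to stations, but had no theory for that regime.

The theory has since been extended and made rigorous for \textit{sparse} networks
\cite{GL,Bloz,Kur,HKV}. The closest result, by van der Hofstad, Komj\'athy and
Vadon \cite{HKV}, gives the limiting degrees and local clustering when both degree
distributions converge with finite means. The number of lines is then proportional
to the number of stations, and the bipartite graph is locally a tree. Denser
projections have been analyzed when all memberships are independent and equally
likely \cite{BFZ}, so that no degrees are prescribed. There is also a maximum
entropy theory for prescribed degrees \cite{Barv,BH}, which is accurate when the
degrees on both sides are large. A subway is of none of these kinds: its stations
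have small degree, while one line may contain a quarter of them. We know of no
earlier formula for the clustering or distances of the null model that is proved
in this case.

Here we give such formulae. The one for the clustering coefficient covers short
lines, lines containing a fixed fraction of all stations, and any mixture of
lengths, under a single error bound. The main step is to show that the stations
choose their lines almost independently, with an error that does not grow with the
number of lines.

Several ingredients are borrowed. The law by which a station chooses its lines is
conditional Poisson sampling \cite{CDL}, used for generating binary tables in
\cite{CDHL}. We combine Gurvits's inequality for stable polynomials \cite{Gur},
which he applied to binary tables in \cite{Gur2}, with the random ordering from
Radhakrishnan's proof of Br\'egman's theorem \cite{Rad}. An analogous matching of
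upper and lower bounds is known for permanents with few distinct columns
\cite{ACSS}. Short lines are treated by switching, as in \cite{McKay}.

Section \ref{prop} gives the definitions and formulae, and Section \ref{deriv}
proves them. Section \ref{study} returns to Boston and Vienna and closes with a
discussion.

\section{Network properties}\label{prop}

\subsection{Definitions}

There are $N\ge3$ stations and $M$ lines. Station $v$ lies on a set $S_v$ of
$j_v$ lines, where $1\le j_v\le J\le N$, and $N_j$ stations have $j_v=j$. Line $a$
has $n_a\ge3$ stations, and $E=\sum_vj_v=\sum_an_a$. In the \textit{null model}
all networks with the given $j_v$ and $n_a$ are equally likely. Its probabilities
and averages are written $P$ and $\av{\cdot}$.

Distinct stations are linked if their line sets meet. Let $k_v$ be the number of
neighbors of $v$, and $o_v$ the number of ordered pairs of distinct neighbors that
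are not linked. The local clustering, the clustering coefficient and the
transitivity are
\begin{equation}
C_v=1-\frac{o_v}{k_v(k_v-1)},\qquad C=\frac1N\sum_vC_v,\qquad
C^{(\mathrm T)}=1-\frac{\sum_vo_v}{\sum_vk_v(k_v-1)} .
\end{equation}
The distance between stations is $d_{vw}$, and $z_i$ is the number of stations at
distance $i$ from $v$, averaged over $v$.

We assume throughout that, for every nonempty proper set $A$ of lines,
\begin{equation}
\sum_{a\in A}n_a<\sum_v\min(j_v,|A|). \label{GR}
\end{equation}
The weak forms of these inequalities are the Gale--Ryser conditions for a network
to exist. Thus (\ref{GR}) excludes only the rigid cases in which every station is
forced to use as many lines of some $A$ as it can. All constants implied by
$O(\cdot)$ are absolute, and
\begin{equation}
\Lambda=50J^3\log N .
\end{equation}

\subsection{Formulae for lines of any length}\label{formulae}

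Give each line a weight $x_a>0$, and let $e_j(x)$ be the $j$th elementary
symmetric polynomial. Define
\begin{equation}
\pi_v(S)=\frac{\prod_{a\in S}x_a}{e_{j_v}(x)}\quad(|S|=j_v),\qquad
\rho(S)=\sum_v\pi_v(S),
\end{equation}
with $\pi_v(S)=0$ for sets of other sizes. We write $\rho(g)=\sum_S\rho(S)g(S)$,
and similarly $\pi_v(g)$. The weights are fixed by requiring
\begin{equation}
\sum_{S\ni a}\rho(S)=n_a\qquad\text{for every line }a. \label{fit}
\end{equation}
These equations say that $x$ minimizes
$\sum_v\log e_{j_v}(x)-\sum_an_a\log x_a$, which is convex in $\log x$. Condition
(\ref{GR}) places $(n_a)$ in the relative interior of the convex hull of the
possible vectors of line lengths. By the usual theory of exponential families, a
solution therefore exists and is unique up to scale.

For a station with line set $S$, put $w_S(T)=1-\prod_{a\in S\cap T}n_a^{-1}$. This
vanishes if $T$ misses $S$, and otherwise allows for the place that the station
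itself takes on each line. Define
\begin{equation}
k(S)=\rho(w_S),\qquad
o(S)=\sum_{T\cap U=\emptyset}\rho(T)\rho(U)w_S(T)w_S(U),\qquad
c(S)=1-\frac{o(S)}{k(S)(k(S)-1)} .
\end{equation}
By (\ref{fit}), $k(S)\ge n_a-1\ge2$ for each $a\in S$. Since also
$o(S)\le k(S)^2$, we have $|c(S)|\le1$. The predictions are
\begin{equation}
C_*=\frac{\rho(c)}N,\qquad z_{1*}=\frac{\rho(k)}N,\qquad
C^{(\mathrm T)}_*=1-\frac{\rho(o)}{\rho(k^2-k)} . \label{pred}
\end{equation}

\begin{theorem}\label{all}
Let $\delta=J^5\log N/N$. For any number of lines and any lengths $n_a\ge3$
satisfying (\ref{GR}),
\[
\av C=C_*+O(\delta^{1/3}),\qquad \av{|C-C_*|}=O(\delta^{1/4}).
\]
\end{theorem}

\begin{theorem}\label{long}
With probability at least $1-N^{-20}$, every station with $k(S_v)\ge\Lambda$
satisfies
\[
\left|\frac{k_v}{k(S_v)}-1\right|+|C_v-c(S_v)|
=O\left(\sqrt{\Lambda/k(S_v)}\right).
\]
On the same event, if $\epsilon=J\sqrt{\Lambda/\min_an_a}$ is below an absolute
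constant, then
\[
z_1=z_{1*}(1+O(\epsilon)),\qquad C=C_*+O(\epsilon),\qquad
C^{(\mathrm T)}=C^{(\mathrm T)}_*+O(\epsilon).
\]
\end{theorem}

For distances, suppose that $N_1>0$ and scale the weights so that
$\sum_ax_a=N_1$. Then $x_a=\rho(\{a\})$ is the predicted number of single-line
stations on $a$. Let $P_*$ denote the model in which the $S_v$ are independent
with laws $\pi_v$.

\begin{theorem}\label{dist}
If $\eta=J\sqrt{\Lambda/\min_ax_a}$ is below an absolute constant, then for all
$v\ne w$ and $i\ge1$,
\[
P(d_{vw}\le i)=\ee^{O(i\eta)}P_*(d_{vw}\le i)+O(N^{-19}).
\]
In particular $\av{z_2}=z_{2*}+O(\eta N)$, where
\begin{equation}
z_{2*}=\frac1N\sum_{v\ne w}\ \sum_{S\cap T=\emptyset}\pi_v(S)\pi_w(T)
\Big[1-\prod_{u\ne v,w}\big(1-b_u(S,T)\big)\Big] \label{z2}
\end{equation}
and $b_u(S,T)$ is the $\pi_u$-probability of a set meeting both $S$ and $T$.
\end{theorem}

The hypothesis of Theorem \ref{dist} suits large subway-like networks. If all the
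$N_j$ and $n_a$ are multiplied by a common factor, so is $x$, and then
$\eta\to0$ as the factor grows. In general $x_a\ge n_a-(N-N_1)$.

\section{Derivations}\label{deriv}

\subsection{Stations are almost independent}

Give line $a$ a collection of $n_a$ labeled \textit{seats}. A \textit{seating} $X$
partitions the $E$ seats among the stations, so that $v$ holds a set $X_v$ of
$j_v$ seats on distinct lines. Every network comes from $\prod_an_a!$ seatings, so
we may take the seating to be uniform.

Two known facts are needed.
\begin{enumerate}
\item[(i)] Let $F$ be a homogeneous polynomial of degree $E$ in $E$ variables,
with nonnegative coefficients. Suppose that $F\ne0$ whenever all variables have
positive real part, and that all first partial derivatives of $F$ equal $1$ at
$(1,\dots,1)$. Then the coefficient of the product of all the variables is at
least $E!/E^E\ge\ee^{-E}$ \cite{Gur}. The polynomials $e_j$ have this nonvanishing
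property \cite{COSW}.
\item[(ii)] The law $\pi_v$ is that of independent Bernoulli variables conditioned
on their sum. It is therefore negatively associated \cite{JP}, and in particular
$\pi_v(S\supseteq H)\le\prod_{a\in H}\pi_v(S\ni a)$ for every set $H$.
\end{enumerate}

\begin{lemma}\label{product}
For any functions $f_v$ of the line set with values in $[1/\ee,\ee]$,
\[
\Big\langle\prod_vf_v(S_v)\Big\rangle\le N^{17J^3}\prod_v\pi_v(f_v).
\]
\end{lemma}

\textit{Proof.} Let $\hat\pi_v$ be the law of the set $A$ of seats obtained by
drawing lines from $\pi_v$ and a uniform seat on each. The polynomial
\[
F(y)=\prod_v\sum_A\hat\pi_v(A)\prod_{p\in A}y_p
\]
arises from $\prod_ve_{j_v}$, up to a constant, by substituting
$(x_a/n_a)\sum_{p\in a}y_p$ for the $a$th variable. Its partial derivatives at
$(1,\dots,1)$ equal $1$ by (\ref{fit}). So (i) gives
$\sum_X\prod_v\hat\pi_v(X_v)\ge\ee^{-E}$. All terms of this sum are equal, namely
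to $\prod_a(x_a/n_a)^{n_a}/\prod_ve_{j_v}(x)$. Hence the tilted laws
$\sigma_v=f_v\hat\pi_v/\pi_v(f_v)$ satisfy
\begin{equation}
\sum_X\prod_v\sigma_v(X_v)\ \ge\
\ee^{-E}\,\frac{\av{\prod_vf_v(S_v)}}{\prod_v\pi_v(f_v)} . \label{lower}
\end{equation}

For an upper bound, order the stations by independent uniform times in $[0,1]$.
Let each in turn draw from $\sigma_v$ conditioned on taking only free seats,
stopping if this is impossible. The procedure produces $X$ with probability
$\prod_v\sigma_v(X_v)/V_v$. Here $V_v$ is the $\sigma_v$-probability that all
seats of $A$ belong, in $X$, to $v$ or to later stations. These probabilities sum
over $X$ to at most $1$. Denoting the average over the times by a bar, Jensen's
inequality gives
\begin{equation}
\sum_X\prod_v\sigma_v(X_v)\exp\Big(-\sum_v\overline{\log V_v}\Big)\le1.
\label{upper}
\end{equation}

Fix $X$ and $v$, and write $j=j_v$ and $\beta=1/N_j$. The seats of $A$ belong to
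$j-\Delta(A)$ distinct stations other than $v$, where
\[
\Delta(A)=|A\cap X_v|+\sum_{u\ne v}\max(|A\cap X_u|-1,0).
\]
If $v$ has time $1-s$, the other stations are later independently with probability
$s$. A second use of Jensen's inequality gives
\begin{equation}
\overline{\log V_v}\le\int_0^1\log\sigma_v(s^{j-\Delta})\,ds
=-j+\int_0^1\log\sigma_v(s^{-\Delta})\,ds . \label{int}
\end{equation}

By (\ref{fit}), $N_j\pi_v(S\ni a)\le n_a$, so $\hat\pi_v$ picks any given seat
with probability at most $\beta$. Let $m_u$ be the $\hat\pi_v$-mean of
$|A\cap X_u|$. Then $m_u\le J\beta$, $m_v\le j\beta$ and $\sum_um_u=j$. Now
\[
s^{-\Delta(A)}\le\Big(\sum_{H\subseteq A\cap X_v}s^{-|H|}\Big)
\prod_{u\ne v}\Big(1+\sum_{H\subseteq A\cap X_u,\ |H|\ge2}s^{1-|H|}\Big).
\]
Expand the product and apply (ii), which holds for sets of seats as well as for
sets of lines. For $s\ge J\beta$ this yields
\[
\hat\pi_v(s^{-\Delta})\le\ee^{m_v/s}\prod_{u\ne v}
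\Big(1+\sum_{i\ge2}\frac{m_u^is^{1-i}}{i!}\Big)
\le\exp\Big(\frac{m_v+\sum_um_u^2}{s}\Big)\le\ee^{2jJ\beta/s}.
\]
Since $\sigma_v\le\ee^2\hat\pi_v$ and $s^{-\Delta}\ge1$, Bernoulli's inequality
gives
\[
\sigma_v(s^{-\Delta})\le1+\ee^2\big(\hat\pi_v(s^{-\Delta})-1\big)
\le\hat\pi_v(s^{-\Delta})^{\ee^2}\le\ee^{15jJ\beta/s}.
\]
For $s<J\beta$ we use only $\Delta\le j$. As $J\beta\ge1/N$, the last integral in
(\ref{int}) is at most
\[
15jJ\beta\log N+jJ\beta(1+\log N)\le17jJ\beta\log N .
\]
Finally, $\sum_vj_v/N_{j_v}\le J^2$. Thus
$\sum_v\overline{\log V_v}\le-E+17J^3\log N$ for every $X$, and (\ref{lower}) and
(\ref{upper}) prove the lemma. $\square$

The two factors $\ee^{-E}$ cancel, and this is why $M$ does not appear in the
lemma. Now let $g$ take values in $[0,1]$. Apply the lemma to
$f_v=\ee^{\pm tg}$ with $t=\min(1,\sqrt{\Lambda/\rho(g)})$. Since
$\ee^y\le1+y+y^2$ for $|y|\le1$, Markov's inequality shows that
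\begin{equation}
\Big|\sum_vg(S_v)-\rho(g)\Big|\le2\max\Big(\sqrt{\Lambda\rho(g)},\Lambda\Big)
\label{conc}
\end{equation}
fails with probability at most $2N^{17J^3}\ee^{-\Lambda}=2N^{-33J^3}$.

There are at most $M^J\le N^{2J}$ possible line sets. The test functions $g$ used
below are nonrandom, are indexed by at most two line sets, and number fewer than
$10N^{4J}$. Call a network \textit{typical} if (\ref{conc}) holds for all of them.
A network is typical with probability at least $1-N^{-20}$.

Double sums can be handled too. Let $\psi(T)$ and $\chi(T,U)$ take values in
$[0,1]$, with $m=\rho(\psi)\ge\Lambda$. Then, for typical networks,
\begin{equation}
\sum_{u,u'}\psi(S_u)\psi(S_{u'})\chi(S_u,S_{u'})
=\sum_{T,U}\rho(T)\rho(U)\psi(T)\psi(U)\chi(T,U)+O(m^{3/2}\Lambda^{1/2}).
\label{double}
\end{equation}
To see this, apply (\ref{conc}) to $\psi$, which gives
$\sum_u\psi(S_u)\le3m$. Apply it next to each $g_T=\psi\,\chi(T,\cdot)$ to perform
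the sum over $u'$. Apply it finally to $T\mapsto\psi(T)\rho(g_T)/m$ to perform the
sum over $u$. All these test functions have $\rho(g)\le m$.

\subsection{Long lines: proof of Theorem \ref{long}}

Let the network be typical. Fix $S$ with $k(S)\ge\Lambda$, and take
$\psi(T)=\one\{T\cap S\ne\emptyset\}$ and
$\chi(T,U)=\one\{T\cap U=\emptyset\}$. Then $w_S\le\psi$, and by (\ref{fit})
\[
0\le m-k(S)\le\sum_{a\in S}\frac1{n_a}\sum_{T\ni a}\rho(T)\le J .
\]
If $S_v=S$, then $\sum_u\psi(S_u)=k_v+1$ and the left side of (\ref{double}) is
exactly $o_v$. Replacing $\psi$ by $w_S$ changes the sum on the right by at most
$2Jm$. Therefore
\begin{equation}
k_v=k(S)+O\big(k(S)^{1/2}\Lambda^{1/2}\big),\qquad
o_v=o(S)+O\big(k(S)^{3/2}\Lambda^{1/2}\big). \label{ko}
\end{equation}
The bound on $C_v$ follows by division when $k(S)/\Lambda$ is large, and is
trivial otherwise. The test function $(1-c)/2$ gives
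\begin{equation}
\frac1N\sum_vc(S_v)=C_*+O(\sqrt{\Lambda/N}), \label{avc}
\end{equation}
and hence the claim for $C$.

For $z_1$ and $C^{(\mathrm T)}$, let $n=\max_an_a$, so that $k(S)\le Jn$. Use the
test functions $k/(Jn)$, $k^2/(Jn)^2$ and $o/(Jn)^2$. The sets containing a
longest line have total $\rho$-mass $n$, and $k\ge2n/3$ on them. So the first two
functions have $\rho(g)\ge4n/(9J^2)$, and (\ref{conc}) estimates their sums with
relative error $O(\epsilon)$. The third is at most the second, so its error is
$O(\epsilon)$ times the sum for the second. Together with (\ref{ko}), this
completes the proof. $\square$

\subsection{Short lines: proof of Theorem \ref{all}}

We may assume that $\delta$ is small. Fix $\kappa\ge1$. Call a line, and its
seats, \textit{short} if $n_a\le\kappa$ and \textit{long} otherwise. Let $B$ be the
number of short seats. Call a station \textit{minor} if all its lines are short.
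There are $N'\le\min(B,N)$ minor stations.

By Theorem \ref{long}, every other station of a typical network has
$C_v-c(S_v)=O(\sqrt{\Lambda/\kappa})$. If $B\le100J^2\kappa$, the minor stations
contribute only $O(J^2\kappa/N)$ to $C-C_*$. So suppose that
$\gamma=J^2\kappa/B<1/100$, and note that $N'\gamma\le J^2\kappa$.

Let $r(T)$ be the number of short lines in $T$, so that $\rho(r)=B$. Let
$\chi(T,U)$ indicate that $T$ and $U$ share no long line. Define
\[
\theta=\frac1{B^2}\sum_{T,U}\rho(T)\rho(U)r(T)r(U)\chi(T,U),\qquad
\hat\theta=\frac1{B^2}\sum_{u,u'}r(S_u)r(S_{u'})\chi(S_u,S_{u'}).
\]
By (\ref{double}) with $\psi=r/J$, typical networks have
$\hat\theta-\theta=O(\sqrt{J\Lambda/B})$; this is trivial if $B<J\Lambda$. For a
set $S$ of short lines, put
\[
k_0=\sum_{a\in S}(n_a-1),\qquad
\phi(S)=\frac1{k_0(k_0-1)}\sum_{a,b\in S,\ a\ne b}(n_a-1)(n_b-1).
\]
We shall compare both $1-c(S)$ and $1-C_v$ with $\theta\phi(S)$.

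\textit{The formula.} For $a\notin T$ we have $\rho(T\cup\{a\})=x_ah(T)$, where
\[
h(T)=N_{|T|+1}\prod_{b\in T}x_b\Big/e_{|T|+1}(x),\qquad |T|<\min(J,M),
\]
does not depend on $a$. Let $\bar h$ be $h$ normalized to a probability law. Then
the law $\rho_a(T)=\rho(T\cup\{a\})/n_a$, on sets not containing $a$, is $\bar h$
conditioned on $a\notin T$. For distinct short lines $a,b$ it follows that
\[
\sum_{U\ni a,b}\rho(U)\ge n_a\,\bar h(b\in T,\ a\notin T).
\]
Sum this over the short $a\ne b$. The left side is at most $Jn_b\le J\kappa$, and
the right side is at least $(B-J\kappa)\bar h(b\in T)$. Hence
$\bar h(b\in T)=O(\gamma/J)$ for every short $b$.

Three things follow. For short $a$, the law $\rho_a$ is within $O(\gamma)$ of
$\bar h$ in total variation. A sample from $\bar h$ meets $S$ with probability
$O(\gamma)$. Two independent samples share a short line with probability at most
$\sum_{b\text{ short}}\bar h(b\in T)^2=O(\gamma)$.

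The measure $r\rho/B$ is a mixture, over short $a$, of the laws of $T\cup\{a\}$
with $T\sim\rho_a$. So two independent samples from $\bar h$ share no long line
with probability $\theta+O(\gamma)$. Consequently, for distinct $a,b\in S$ and
independent $T\sim\rho_a$ and $U\sim\rho_b$, the sets $T\cup\{a\}$ and
$U\cup\{b\}$ are disjoint with probability $\theta+O(\gamma)$.

Finally, $w_S(U)\le\sum_{a\in S\cap U}(1-1/n_a)$, with equality when
$|S\cap U|\le1$. So $w_S\rho$ differs by total mass $O(\gamma k_0)$ from the sum,
over $a\in S$, of $n_a-1$ times the law of $T\cup\{a\}$ with $T\sim\rho_a$. This
gives $k(S)=k_0(1+O(\gamma))$ and
$o(S)=\theta\phi(S)k_0(k_0-1)+O(\gamma k_0^2)$. Thus
\begin{equation}
1-c(S)=\theta\phi(S)+O(\gamma). \label{cshort}
\end{equation}

\textit{The network.} Condition on the holders of all long seats. This fixes
$\hat\theta$, the minor stations, and the numbers $r_u=r(S_u)$. Condition further
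on the holders of at most $6J$ short seats, and let $p$ be another short seat.
Then
\begin{equation}
P(u\text{ holds }p\mid\cdots)\le\frac{r_u}{B-8J\kappa}. \label{switch}
\end{equation}
Indeed, if $u$ holds $p$, we may exchange the holders of $p$ and any short seat
$p'$, with three exceptions. The seat $p'$ may be one of those conditioned on (at
most $6J$ choices). Its holder may lie on the line of $p$ (at most $J\kappa$
choices). Or it may be on a line of $u$ (at most $J\kappa$ choices). Each seating
results from at most $r_u$ such exchanges, which proves (\ref{switch}).

Let $v$ be minor, and condition on $X_v$. There are $k_0\le J\kappa$ other seats on
its lines. Let $Q_v$ be the set of ordered pairs of these seats that lie on
different lines, so that $|Q_v|=\phi(S_v)k_0(k_0-1)$. Let $o'_v$ count the pairs in
$Q_v$ whose holders share no line, and put $R=k_0-k_v$. Choosing one seat for each
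neighbor shows that $o_v\le o'_v\le o_v+2Rk_0$. The denominators $k_v(k_v-1)$ and
$k_0(k_0-1)$ also differ by at most $2Rk_0$, so
\[
\Big|1-C_v-\frac{o'_v}{k_0(k_0-1)}\Big|\le\frac{4R}{k_0}.
\]
Here $R$ is at most the number of pairs of these seats with a common holder. By
(\ref{switch}), $R/k_0$ has mean $O(Jk_0/B)=O(\gamma)$.

For $(p,p')\in Q_v$, the holders share a short line with probability $O(\gamma)$.
To check this, reveal the holder $u$ of $p$. By (\ref{switch}), it holds a seat on
the line of $p'$ with probability $O(J\kappa/B)$. If it does not, reveal its short
seats and the holder of $p'$. Then apply (\ref{switch}) to each of the at most
$J\kappa$ remaining seats on the short lines of $u$.

Let $\xi_{pp'}$ indicate that the holders of $p$ and $p'$ share no long line, and
put
\[
Y_v=\frac1{k_0(k_0-1)}\sum_{(p,p')\in Q_v}(\xi_{pp'}-\hat\theta).
\]
We have shown that
\begin{equation}
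\av{\,|1-C_v-\hat\theta\phi(S_v)-Y_v|\,}=O(\gamma). \label{Cshort}
\end{equation}

By (\ref{switch}), the joint law of the holders of up to four distinct
unconditioned seats is at most $1+O(\gamma)$ times that of independent samples
with probabilities $r_u/B$. The two laws are therefore within $O(\gamma)$ in total
variation. For independent samples $\xi$ has mean $\hat\theta$, so
$\av{Y_v}=O(\gamma)$. Likewise, given the seats of two minor stations $v,v'$ with
no common line, $Y_vY_{v'}$ has mean $O(\gamma)$. Always $|Y_v|\le1$, and a minor
station shares a line with at most $J\kappa$ stations, itself included. Summing
over minor stations,
\begin{equation}
\Big\langle\sum_vY_v\Big\rangle=O(J^2\kappa),\qquad
\Big\langle\Big(\sum_vY_v\Big)^2\Big\rangle
=O(N'^2\gamma+N'J\kappa)=O(NJ^2\kappa). \label{Y}
\end{equation}
These bounds are uniform in the long seats, so that conditioning can be removed.

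\textit{Conclusion of the proof.} Combine (\ref{avc}), (\ref{cshort}) and
(\ref{Cshort}) with the estimate of $\hat\theta-\theta$, using
$N'\le\sqrt{BN}$. Atypical networks contribute $O(N^{-20})$. We obtain
\[
\Big\langle\Big|C-C_*+\frac1N\sum_vY_v\Big|\Big\rangle
=O\Big(\sqrt{\frac\Lambda\kappa}+\frac{J^2\kappa}N+\sqrt{\frac{J\Lambda}N}\Big).
\]
This also holds, with $Y_v=0$, when $B\le100J^2\kappa$. By (\ref{Y}), the choice
$\kappa=\delta^{1/3}N/J^2$ gives the first claim, and
$\kappa=\delta^{1/2}N/J^2$ gives the second. $\square$

\subsection{Distances: proof of Theorem \ref{dist}}

Let $I$ consist of $v$, $w$ and all stations on at least two lines. A shortest
path from $v$ to $w$ uses only stations of $I$.

Suppose the line sets of $I$ leave $y_a$ places free on line $a$. The remaining
single-line stations can be placed in a number of ways proportional to
$1/\prod_ay_a!$. Hence, given the line sets of $I\setminus\{u\}$, the law of $S_u$
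is exactly proportional to $\prod_{a\in S}y'_a$, where $y'_a$ counts the places on
$a$ not taken by $I\setminus\{u\}$.

The number $y'_a$ is within $3$ of the number of single-line stations on $a$. By
(\ref{conc}) with $g(S)=\one\{S=\{a\}\}$, typical networks have
$y'_a=x_a(1+O(\eta/J))$ for all $a$. So, except with probability $N^{-20}$, the
conditional law $q$ of $S_u$ satisfies
\begin{equation}
\ee^{-\eta'}\pi_u\le q\le\ee^{\eta'}\pi_u,\qquad \eta'=O(\eta). \label{sand}
\end{equation}

Now reveal the stations of $I$ in a fixed order. The law of $S_u$ given its
predecessors is an average of the laws $q$. In this average, replace $q$ by
$\pi_u$ whenever (\ref{sand}) fails. After an impossible history, use $\pi_u$ as
well. This defines a modified sequence, all of whose successive conditional laws
obey (\ref{sand}). Each step changes by at most $N^{-20}$ in mean total variation,
so the modified sequence is within $N^{-19}$ of the true one.

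Take either the modified sequence or the independent sequence as the original, and
the other as the copy. By (\ref{sand}), the next conditional law of the copy is
$\ee^{-\eta'}$ times that of the original plus a nonnegative remainder. We can
therefore generate the copy by tossing an independent coin for each station. With
probability $\ee^{-\eta'}$ it keeps the original line set, and otherwise it draws
from the normalized remainder.

A path of length at most $i$ in the original survives in the copy with probability
at least $\ee^{-(i+1)\eta'}$. Using this in both directions proves the first
claim. Under $P_*$, two stations are at distance $2$ exactly when their sets are
disjoint and some third set meets both. This gives (\ref{z2}). $\square$

\section{Boston and Vienna revisited}\label{study}

\subsection{Comparison with the two subways}

The data are those of \cite{SH}. Boston has
$(N_1,\dots,N_6)=(100,12,3,5,3,1)$ and line lengths $12,18,19,20,24,24,24,33$.
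Vienna has $(N_1,N_2,N_3)=(67,8,1)$ and line lengths $7,14,20,21,24$. Both satisfy
(\ref{GR}).

At these sizes the error bounds above are not informative. The question of excess
clustering can nevertheless be settled by an elementary bound, of the kind used in
\cite{GL}. The neighbors of a station on $j$ lines split into at most $j$ cliques,
so convexity gives
\begin{equation}
C_v\ge\frac{k_v-j}{j(k_v-1)}. \label{turan}
\end{equation}
The right side is nondecreasing in $k_v$, and $k_v+1$ is at least the $j$th
smallest line length. Every network with Boston's degrees therefore has
\[
124\,C\ge100+12\cdot\tfrac{15}{32}+3\cdot\tfrac{15}{51}+5\cdot\tfrac{15}{72}
+3\cdot\tfrac{18}{110}+\tfrac{17}{132},
\]
and every network with Vienna's has
$76\,C\ge67+8\cdot\frac{11}{24}+\frac{16}{54}$. Table \ref{tab} shows the result.
Seaton and Hackett recognized that single-line stations make $C$ large. Once the
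same is allowed for in the null model, at most a few percent of excess remains.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Boston & Vienna\\ \hline
Observed $C$ \cite{SH} & 0.9276 & 0.9450\\
Generating function prediction \cite{SH} & 0.48 & 0.80\\
Ratio reported in \cite{SH} & 1.93 & 1.18\\ \hline
Null value $\av C$, from (\ref{turan}) & $\ge0.872$ & $\ge0.933$\\
Ratio of observed $C$ to $\av C$ & $\le1.07$ & $\le1.02$\\
\end{tabular}
\end{ruledtabular}
\caption{Observed clustering compared with the old prediction and with rigorous
bounds for the null model.}
\label{tab}
\end{table}

Vienna is small enough for (\ref{z2}) to be evaluated by hand. Equation
(\ref{fit}) gives $x\approx(5.18,\,10.67,\,15.62,\,16.47,\,19.06)$. Under $P_*$,
about $1625$ of the $5700$ ordered pairs of stations are linked, and about $930$
are more than two steps apart. So $z_{2*}\approx41$. The observed value is $43.8$,
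and the generating function value is $97.2$. This is an illustration only, since
Theorem \ref{dist} gives no error bound here. We have not evaluated the formulae
for Boston.

\subsection{Discussion}

Equation (\ref{z2}) explains the impossible values of $z_2$ found in \cite{SH}.
Replacing its square bracket by $\sum_ub_u$ counts paths of length two rather than
their endpoints. The generating function formula also counts paths, which is
harmless on a tree. With a few long lines, however, two stations are often joined
through several interchanges. The bracket is a probability, so $z_{2*}\le N-1$
always.

The failure of the old formulae is not only an effect of small $N$. Take $M\ge3$
lines of equal length, put every station on two of them, and let $N\to\infty$. By
symmetry $\rho$ is uniform on pairs of lines. A given pair is met by $2M-3$ pairs,
and among these there are $2(M-2)(M-3)$ ordered disjoint couples. Theorem
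\ref{long} then shows that both $C$ and $C^{(\mathrm T)}$ tend to
\[
1-\frac{2(M-2)(M-3)}{(2M-3)^2},
\]
which is $0.645$ for $M=8$. The formula of \cite{NSW} tends to $1/2$ for every
$M$. It would report an excess of $29\%$ for a network drawn from the null model
itself.

At the other extreme, suppose that all lines have length at most $\kappa$, with
$J^2\kappa\ll N$. Then $\theta=1$, and (\ref{cshort}) reduces to the tree value
$c(S)\approx1-\phi(S)$ of the sparse theory. If only some lines are short, the
factor $\theta$ measures how the long lines close triangles around stations that
do not even lie on them. This effect is absent from the sparse theory.

There are some limitations. Theorem \ref{all} needs $J^5\log N\ll N$, so it does
not include the heaviest tails of station degree permitted in the sparse setting
of \cite{HKV}. We do not claim that its exponents are optimal. The statements for
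$z_1$ and $C^{(\mathrm T)}$ require long lines, and those for distances require
many single-line stations. Like the model of \cite{NSW}, the null model ignores
geography.

\subsection{Conclusion}

One set of line weights, found from (\ref{fit}), determines the clustering of the
random bipartite network with an error that is uniform in the number and lengths of
its lines. For networks shaped like subways, the same weights determine the
degrees, the transitivity and the distances. The comparison that Seaton and
Hackett attempted can thus be made with proved formulae in the regime of few long
lines. For their two cities, the degrees alone account for nearly all of the
observed clustering coefficient.

\begin{thebibliography}{99}
\bibitem{WS} D. J. Watts and S. H. Strogatz, Nature \textbf{393}, 440 (1998).
\bibitem{Sen} P. Sen \textit{et al.}, Phys. Rev. E \textbf{67}, 036106 (2003).
\bibitem{Ferber} C. von Ferber, T. Holovatch, Yu. Holovatch and V. Palchykov,
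Eur. Phys. J. B \textbf{68}, 261 (2009).
\bibitem{NSW} M. E. J. Newman, S. H. Strogatz and D. J. Watts, Phys. Rev. E
\textbf{64}, 026118 (2001).
\bibitem{SH} K. A. Seaton and L. M. Hackett, Physica A \textbf{339}, 635 (2004).
\bibitem{GL} J.-L. Guillaume and M. Latapy, Physica A \textbf{371}, 795 (2006).
\bibitem{Bloz} M. Bloznelis, Ann. Appl. Probab. \textbf{23}, 1254 (2013).
\bibitem{Kur} V. Kurauskas, arXiv:1504.08103.
\bibitem{HKV} R. van der Hofstad, J. Komj\'athy and V. Vadon, Adv. Appl. Probab.
\textbf{53}, 1061 (2021); arXiv:1809.02514.
\bibitem{BFZ} I. B. Baybusinov, E. M. Fenoaltea and Y.-C. Zhang, arXiv:2304.12258.
\bibitem{Barv} A. Barvinok, Adv. Math. \textbf{224}, 316 (2010).
\bibitem{BH} A. Barvinok and J. A. Hartigan, Random Struct. Algorithms
\textbf{42}, 301 (2013).
\bibitem{CDL} X.-H. Chen, A. P. Dempster and J. S. Liu, Biometrika \textbf{81},
457 (1994).
\bibitem{CDHL} Y. Chen, P. Diaconis, S. P. Holmes and J. S. Liu, J. Amer. Statist.
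Assoc. \textbf{100}, 109 (2005).
\bibitem{Gur} L. Gurvits, Electron. J. Combin. \textbf{15}, R66 (2008);
arXiv:0711.3496.
\bibitem{Gur2} L. Gurvits, Inform. Comput. \textbf{240}, 42 (2015).
\bibitem{Rad} J. Radhakrishnan, J. Combin. Theory Ser. A \textbf{77}, 161 (1997).
\bibitem{ACSS} N. Anari, M. Charikar, K. Shiragur and A. Sidford,
arXiv:2004.02425.
\bibitem{McKay} B. D. McKay, Congr. Numer. \textbf{33}, 213 (1981).
\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl.
Math. \textbf{32}, 88 (2004).
\bibitem{JP} K. Joag-Dev and F. Proschan, Ann. Statist. \textbf{11}, 286 (1983).
\end{thebibliography}

\end{document}
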